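# Exact inverse renormalization group of spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an inverse renormalization group for the three-dimensional Edwards-Anderson model that is numerically exact for every realization of disorder and every temperature, on arbitrarily large lattices. It needs no training data, effective Hamiltonian, or fixed point. We bound its cost by the stiffness, a static measure of sensitivity to boundary conditions. If the stiffness is independent of scale, as expected at criticality, the cost is quasi-polynomial in the volume. A corresponding condition on worst-case boundaries gives polynomial cost. If the stiffness grows with exponent $\theta$, the cost is $\exp[O(L^\theta)]$, compared with $\exp[O(L^2)]$ for the transfer matrix. Exactness is unconditional. The scaling of the stiffness is a hypothesis, which we verify at low temperature on the Nishimori line.

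***Introduction.—*** What is known numerically about three-dimensional spin glasses comes from small lattices. The dedicated Janus computer determined the critical exponents with $L\le40$ [1], and recent cluster moves reach $L=16$ deep in the ordered phase [2]. Efficient exact samplers exist for planar lattices [3] and at high temperature [4], but these do not cover the three-dimensional transition.

The inverse renormalization group [5] builds large configurations from small ones. Bachtis applied it to the Edwards-Anderson model and obtained approximate overlap configurations up to $L=128$ [6]. Their error is uncontrolled, and a numerically exact version was left as an open problem. Later work treats systems without quenched disorder, using learned conditional distributions [7,8] or constrained Monte Carlo [9]. The last of these is proved exact at the fixed point action, which is unknown for a spin glass.

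In this Letter we give an exact inverse renormalization group for spin glasses. In place of the majority rule we invert a decimation onto planes. Each plane is proposed from a lattice of at most half the length, and a weight corrects for the change of size. To our knowledge, this is the first exact method of this kind for a three-dimensional disordered system, and the first bound on the cost of sampling the model in terms of its stiffness at each scale.

Several ingredients are known. Sampling separators from coarse to fine is the strategy of Ref. [3]. Nested weights with forward and reverse estimators come from Refs. [10–12], and Ref. [13] merges sublattices recursively. Controlling boundary influence scale by scale underlies the polynomial mixing bound for the critical planar Ising model [14]. Our contributions are the particular recursion, the control of its error over all levels, and the treatment of rare regions. The proofs are in the Supplemental Material.

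***Transitioning to cells and planes.—*** We consider spins $\sigma_x=\pm1$ on the sites $0<x_1,x_2,x_3<L$, with free boundaries, $L$ a power of two, and $V=(L-1)^3$. The energy is

$$E(\sigma)=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y ,\tag{1}$$

with independent, identically distributed couplings $|J_{xy}|\le1$. The main case is $J_{xy}=\pm1$ with equal probability. Two independent replicas $\sigma,\tau$ define the overlap configuration $\varrho_x=\sigma_x\tau_x$. Its disorder-averaged law [15] is the target of Ref. [6].

A *cell* $\Lambda$ is a box in which each face is either free or coupled to an adjacent layer of frozen spins. Its Boltzmann distribution is $\mu_\Lambda=e^{-\beta E_\Lambda}/Z_\Lambda$. A side $a<x_\alpha<b$ has length $b-a$, and $\ell$ denotes the longest length. Cells with $\ell<16$ are solved by enumeration.

For a larger cell, let $u$ be the power of two with $16u\le\ell<32u$. We cut the longest side by a plane placed at an odd multiple of $u$ nearest to its midpoint. Freezing a configuration $m$ on this plane leaves two independent cells $\Lambda_1^m,\Lambda_2^m$. Repeating the cut, and summing over all spins off the planes, defines a decimation. One step of it is inverted by drawing $m$ from the marginal $\mu_\Lambda(m)$.

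We propose $m$ from the *seed* $B$, which consists of the sites of $\Lambda$ at distance less than $4u$ from the plane. Its two new faces are free. The plane divides it into $B_1^m,B_2^m$, and

$$w(m)\equiv\frac{\mu_\Lambda(m)}{\mu_B(m)}=\frac{Z_B}{Z_\Lambda}\prod_{i=1,2}\frac{Z_{\Lambda_i^m}}{Z_{B_i^m}} .\tag{2}$$

The five cells $B,B_i^m,\Lambda_i^m$ are the children of $\Lambda$. The resulting tree of boxes has depth $n=O(\ln L)$.

Ref. [6] identified the inverse renormalization of the disorder as the missing requirement for exactness. Here the couplings of $\Lambda$ are those of the seed together with independent bare couplings, all drawn once in advance. The effective interactions enter only through the partition functions in Eq. (2), which we never need to compute exactly.

***Inverse renormalization group.—*** Each cell has two random procedures. The forward procedure $F$ returns a configuration and a weight $W>0$. The reverse procedure $R$ receives a configuration and returns a weight. For an enumerated cell, $F$ samples $\mu$, and both procedures return $W=Z$.

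For a larger cell, a *forward trial* has three steps.

1. Draw $(\omega,W_B)$ from $F_B$, and write $\omega=(\omega_1,m,\omega_2)$.
2. For $i=1,2$, draw $U_i$ from $R_{B_i^m}(\cdot|\omega_i)$ and $(\sigma_i,W_i)$ from $F_{\Lambda_i^m}$.
3. Return $\sigma=(\sigma_1,m,\sigma_2)$ with weight

$$W_{\rm trial}=\frac{W_BW_1W_2}{U_1U_2}.\tag{3}$$

A *reverse trial* starts from $\sigma=(\sigma_1,m,\sigma_2)$. It draws $W_i$ from $R_{\Lambda_i^m}(\cdot|\sigma_i)$ and $(\omega_i,U_i)$ from $F_{B_i^m}$. It then draws $W_B$ from $R_B(\cdot|\omega_1,m,\omega_2)$ and returns the weight (3).

The procedure $F_\Lambda$ runs $N$ independent forward trials. It selects one configuration with probability proportional to its weight, and returns it with the average weight. The procedure $R_\Lambda$ averages the weights of one reverse trial and $N-1$ forward trials. The trial number $N$ is fixed in advance for each box of the tree.

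**Theorem 1.** *For all couplings, all $\beta$, and all trial numbers, every cell satisfies*

$$W\,F(\sigma,W)=e^{-\beta E(\sigma)}R(W|\sigma).\tag{4}$$

*Given $\sigma$, draw $W$ from $R(\cdot|\sigma)$, draw $(\sigma',W')$ from $F$, and accept $\sigma'$ with probability $\min(1,W'/W)$. This Markov chain satisfies detailed balance and converges to $\mu$.*

Two such chains with common couplings therefore generate exact overlap configurations. Summing Eq. (4) also shows that the forward weight is an unbiased estimator of $Z$.

***The computational cost.—*** Exactness is useful only if proposals are accepted. We show that acceptance is governed by the *equilibrium stiffness* $K=\ln w(m)$. This is a difference of boundary free energies, of the kind used in the domain-wall renormalization group [16].

The recursion meets cells with various boundaries, so we specify the ensembles in which $K$ is evaluated. An ensemble is a joint law of the couplings, the frozen spins, and a configuration of a cell. We start from the whole lattice in equilibrium and allow four operations, where $m$ is the current configuration of the plane:

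- (a) Pass to $\Lambda_i^m$ and restrict the configuration.
- (b) Pass to $B$, keep $m$, and equilibrate the two sides.
- (c) Pass to $B_i^m$ and equilibrate it.
- (d) Equilibrate the current cell.

These ensembles are static and do not depend on the trial numbers. Below, $0<\varepsilon<1$, and cost counts arithmetic operations and random draws. Constants $C,c>0$ are independent of $L$ and $\varepsilon$.

**Theorem 2.** *Let $\varepsilon_j=\varepsilon/(8\cdot54^j)$. Choose $k_j\ge0$ such that $\mathbb P(K>k_j)\le\varepsilon_j$ in every ensemble at depth $j$, and use $N_j=\lceil32e^{k_j}/\varepsilon_j^2\rceil$ trials at that depth. On average over the disorder, one call of $F$ samples $\mu$ to total variation distance at most $\varepsilon$, and the equilibrium acceptance rate is at least $1-2\varepsilon$. The cost $T$ of one call satisfies*

$$\ln T\le\sum_jk_j+C\ln^2(V/\varepsilon).\tag{5}$$

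No relaxation time or barrier height appears in Eq. (5). We always have $|K|\le4\beta\ell^2$, so at fixed $\varepsilon$ the cost never exceeds $\exp[O(L^2)]$. It is $\exp[o(L^2)]$ as soon as $K/\ell^2\to0$ in probability, uniformly over the ensembles. If the ensembles obey the scaling form $\mathbb P(K>tA\ell^\theta)\le2e^{-t}$ for $t\ge0$, then

$$\ln T\le\begin{cases}C\ln^2(V/\varepsilon),&\theta=0,\\ CL^\theta\ln(2/\varepsilon),&\theta>0.\end{cases}\tag{6}$$

Scaling theory associates the first case with the critical point and the second with the droplet picture of the ordered phase [16,17].

We can bound $K$ without any hypothesis in one ordered, frustrated system. Consider the $\pm J$ model on the Nishimori line, $\mathbb P(J=1)=e^\beta/(2\cosh\beta)$ [18], with $\beta\ge5$. This regime is ferromagnetic. There we prove

$$\mathbb P(K>\ln4)\le Ce^{-c\ell},\qquad \ln T\le C\ln^3(V/\varepsilon).\tag{7}$$

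Equation (6) assumes a bound on rare events. This assumption can be dropped if we use worst-case boundaries. Let $Q=y+[0,r)^3$ be a dyadic cube, so that $r$ is a power of two and $y\in r\mathbb Z^3$. Call a site *inner* if $|x-y|_\infty\le2r$ and *outer* if $|x-y|_\infty\ge3r$. The *shell* of $Q$ consists of the bonds whose ends are neither both inner nor both outer.

Take any cell with faces at multiples of $r$, and keep only the shell bonds that belong to it. Let $\mathcal Z(a,b)$ be their partition function, with inner spins fixed to $a$ and outer spins fixed to $b$. Frozen spins between the two regions keep their values. The *shell stiffness* is

$$S(Q)=\max\ \ln\frac{\mathcal Z(a,b)\,\mathcal Z(a',b')}{\mathcal Z(a,b')\,\mathcal Z(a',b)},\tag{8}$$

where the maximum runs over $a,a',b,b'$ and over such cells.

**Theorem 3.** *There is an absolute constant $\delta>0$ with the following property. Suppose that, for some $A$ and $\theta\ge0$,*

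$$\mathbb P[S(Q)>Ar^\theta]\le\delta\quad\text{at every scale }r.\tag{9}$$

*Then, with probability at least $1-\varepsilon$ over the disorder, there are trial numbers for which the chain of Theorem 1 is within total variation distance $(3/4)^t$ of $\mu$ after $t$ steps from any start. One step costs*

$$T\le\begin{cases}(V/\varepsilon)^C,&\theta=0,\\ \exp[CL^\theta\ln(2/\varepsilon)],&\theta>0.\end{cases}\tag{10}$$

*The relaxation time of single-spin heat-bath dynamics obeys the same bounds.*

Condition (9) concerns one fixed quantile, so it permits a positive density of arbitrarily stiff regions at every scale.

For $\theta>0$ the trial numbers can be chosen independently of the couplings. For $\theta=0$ such a choice costs $\exp[C\ln^2(V/\varepsilon)]$. The polynomial bound uses trial numbers adapted to the couplings, whose existence we prove without giving an efficient way to find them. The last statement of the theorem provides a polynomial-time sampler that needs no tuning. It also shows that Eq. (10) is not a separation from local dynamics. The insensitivity to barriers belongs to Theorem 2.

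***The critical exponents.—*** Let $q=V^{-1}\sum_x\varrho_x$, let square brackets denote the disorder average, and let $g=\frac12(3-[\langle q^4\rangle]/[\langle q^2\rangle]^2)$. At the critical temperature, the standard finite-size estimators are

$$y_h(L)=3+\frac12\log_2\frac{[\langle q^2\rangle]_{2L}}{[\langle q^2\rangle]_L},\qquad \frac1{\nu(L)}=\log_2\frac{\partial_\beta g_{2L}}{\partial_\beta g_L}.\tag{11}$$

With a third replica $\sigma'$, the derivatives follow from

$$\partial_\beta\langle q^k\rangle=-\big\langle q^k\{E(\sigma)+E(\tau)-2E(\sigma')\}\big\rangle .$$

All the required observables are bounded by $12V$, so Theorem 2 gives their averages with bias $O(V\varepsilon)$. Moreover, $[\langle q^2\rangle]=V^{-2}\sum_{x,y}[\langle\sigma_x\sigma_y\rangle^2]\ge1/V$. Polynomially many samples with $\varepsilon=V^{-C}$ therefore determine $y_h(L)$ and $\partial_\beta g_L$ to any inverse-polynomial accuracy, with high probability.

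These quantities belong to the original Hamiltonian at the stated size. The distinction matters because the approximate method gave $\nu=1.35(5)$ [6], whereas direct simulation gives $\nu=2.562(42)$ [1].

Theorem 3 also constrains the dynamics. If the shell stiffness remains bounded in probability at the critical point, the dynamic exponent $z$ of typical samples is finite. Rare regions then cannot produce activated scaling.

***Conclusions.—*** We have made the inverse renormalization group of spin glasses numerically exact and bounded its cost by static quantities. With the stated trial numbers, the acceptance rate of a move that replaces the whole lattice does not deteriorate with the volume.

We have not proved the scaling hypotheses at the critical point or in the spin glass phase. Nor have we shown that our exponents $\theta$ equal the usual exponent for antiperiodic boundaries. The constants are large, the method costs more than an approximate convolutional inversion, and we report no simulations or new numerical exponents. Measuring the distribution of $K$ on small lattices would test the hypothesis behind Eq. (6).

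## Supplemental Material

### A. Geometry

Each child is obtained by shortening the longest side to a length between $4u$ and $13\ell/16$, with endpoints at multiples of $u$. For our five children the upper bound is in fact $9\ell/16$. The weaker bound also covers a second tree used in Section E. Along every path of such a tree:

- **(G1)** The value of $u$ is nonincreasing and drops by at most a factor of four per step. All faces lie at multiples of the current $u$.
- **(G2)** Three steps shorten every side that exceeded $13\ell/16$. Hence $\ell\le L(13/16)^{\lfloor j/3\rfloor}$ at depth $j$.
- **(G3)** A given direction is cut at most four times with the same $u$, because $(13/16)^4<1/2$.
- **(G4)** Every side has length at least $\ell/8$.

A trial makes five recursive calls. The total cost is therefore at most $CV(n+1)5^n$ times the largest product of trial numbers along a path.

### B. Proof of Theorem 1

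Equation (4) holds for enumerated cells. Assume it for the five children. The complete record of a forward trial has probability

$$F_B(\omega,W_B)\prod_iR_{B_i^m}(U_i|\omega_i)\,F_{\Lambda_i^m}(\sigma_i,W_i).$$

Multiply by the weight (3) and apply Eq. (4) to each factor. Since

$$E_B(\omega)-\sum_iE_{B_i^m}(\omega_i)+\sum_iE_{\Lambda_i^m}(\sigma_i)=E_\Lambda(\sigma),$$

the result is

$$e^{-\beta E_\Lambda(\sigma)}\,R_B(W_B|\omega)\prod_iF_{B_i^m}(\omega_i,U_i)\,R_{\Lambda_i^m}(W_i|\sigma_i).$$

This is the Boltzmann factor times the probability of the same record in a reverse trial. Summing over records proves Eq. (4) for one trial.

For $N$ trials with average weight $W$ and any function $f$, symmetry gives

$$\mathbb E_F[Wf(\sigma,W)]=\frac1N\sum_k\mathbb E[W^{(k)}f(\sigma^{(k)},W)]=\mathbb E[W^{(1)}f(\sigma^{(1)},W)].$$

Applying the one-trial identity to the first trial proves Eq. (4).

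By Eq. (4), the equilibrium flux of accepted moves from $\sigma$ to $\sigma'$ is

$$Z^{-1}\sum_{W,W'}F(\sigma,W)F(\sigma',W')\min(W,W'),\tag{12}$$

which is symmetric. It is also strictly positive, so the chain converges. ∎

### C. Proof of Theorem 2

For a cell, set $d=\frac12\mathbb E_F|W/Z-1|$. By Eq. (4), this is the total variation distance between $F(\sigma,W)$ and $\mu(\sigma)R(W|\sigma)$. Since $\mathbb E_FW=Z$, each of the events $W<Z/2$ and $W>3Z/2$ has forward probability at most $2d$.

Let $x_j$ be the largest value, over the ensembles at depth $j$, of the following two quantities:

- the mean of $d$;
- the probability that $R$, applied to the configuration of the ensemble, returns $W>2Z$.

Both vanish for enumerated cells. By Eq. (2), the normalized weight of one trial is

$$X\equiv\frac{W_{\rm trial}}{Z_\Lambda}=w(m)\,\frac{W_B}{Z_B}\prod_i\frac{W_i}{Z_{\Lambda_i^m}}\,\frac{Z_{B_i^m}}{U_i}.\tag{13}$$

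Consider a reverse trial in an ensemble at depth $j$. Then $X\le M\equiv32e^{k_j}$ unless one of the following occurs.

1. $K>k_j$. This has probability at most $\varepsilon_j$.
2. Some $W_i>2Z_{\Lambda_i^m}$. By operation (a), this has probability at most $2x_{j+1}$.
3. Some $U_i<Z_{B_i^m}/2$. By operation (c), this has probability at most $4x_{j+1}$.
4. $W_B>2Z_B$. If both $\omega_i$ were in equilibrium, operation (b) would bound the probability by $x_{j+1}$. Using the forward outputs adds at most $2x_{j+1}$, by operation (c).

Thus $\mathbb P(X>M)\le p\equiv\varepsilon_j+9x_{j+1}$.

Apply this bound after operation (d). By the one-trial identity, the ensemble average of $\mathbb E_F[X\mathbf 1_{X>M}]$ is at most $p$. We now truncate, as in Ref. [19]. The variable $X\mathbf 1_{X\le M}$ has second moment at most $M$, so the average $\bar X$ of $N_j$ forward trials obeys

$$2\,\mathbb Ed=\mathbb E|\bar X-1|\le\sqrt{M/N_j}+2p\le\varepsilon_j+2p .$$

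In the reverse procedure, adding one extra forward trial gives $W/Z\le X_{\rm rev}/N_j+\bar X$. Since $M/N_j\le1/2$, the event $W>2Z$ requires $X_{\rm rev}>M$ or $\bar X>3/2$. Its probability is at most $p+2\,\mathbb Ed$. Hence

$$x_j\le4\varepsilon_j+27x_{j+1},\qquad x_0\le4\sum_j27^j\varepsilon_j\le\varepsilon .$$

This proves the total variation bound. By Eq. (12), the acceptance rate is $1-\mathbb E|W-W'|/(2Z)\ge1-2d$, where $W,W'$ are independent forward weights. Equation (5) follows from Section A and $\ln N_j=k_j+O[j+\ln(2/\varepsilon)]$. ∎

At most $\ell^2$ bonds join $B_i^m$ to the rest of $\Lambda_i^m$. Each ratio in the product in Eq. (2) therefore varies with $m$ by a factor of at most $e^{2\beta\ell^2}$. Since $w$ has mean one under $\mu_B$, we obtain $|K|\le4\beta\ell^2$. The bounds $\exp[O(L^2)]$ and $\exp[o(L^2)]$ follow from (G2), the latter by dominated convergence in $j$. Equation (6) follows by choosing $t=\ln(2/\varepsilon_j)$ and summing with (G2).

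### D. Rare regions

**From shells to planes.** Suppose that $m$ and $m'$ differ only inside a dyadic cube $Q$ of side $r\le u$. The cells $\Lambda_i^m$ and $B_i^m$ have the same inner bonds and the same shell bonds, because $3r<4u$. Hence

$$Z_{\Lambda_i^m}=\sum_{a,b}f_m(a)\mathcal Z(a,b)h(b),\qquad Z_{B_i^m}=\sum_{a,b}f_m(a)\mathcal Z(a,b)h'(b).$$

Here $f_m,h,h'$ are nonnegative and include the constraints on frozen spins. Only $f_m$ changes when $m$ is replaced by $m'$. Applying Eq. (8) term by term gives

$$Z_{\Lambda_i^m}Z_{B_i^{m'}}\le e^{S(Q)}Z_{\Lambda_i^{m'}}Z_{B_i^m}.\tag{14}$$

Call $Q$ *bad* if $S(Q)>Ar^\theta$. Increase $A$, if necessary, so that unit cubes are never bad.

For a box $v$ of the tree, cover its plane by at most $32^2$ dyadic cubes of side $u$. Repeatedly replace each bad cube by its dyadic children that meet the plane, of which there are at most four. Let $t_v$ count the bad cubes encountered, and let $D_v=2\sum S(Q)$, summed over the final cover.

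Change $m$ one cube at a time in Eq. (14), and recall that $w$ has mean one. For all values of the frozen spins, this gives

$$|\ln w(m)|\le D_v\le2Au^\theta(32^2+3t_v).\tag{15}$$

**Lemma.** *If $\delta$ is small enough, then with probability at least $1-\varepsilon$, every path from the root to any depth $j$ satisfies $\sum_vt_v\le C[j+\ln(2/\varepsilon)]$.*

*Proof.* Fix a path, and let $\mathcal T$ be the set of bad cubes encountered along it. All constants in this proof are absolute.

*Multiplicity.* A cube of side $r\le u$ meets a cutting plane only if the corresponding coordinate of its corner equals that of the plane. This coordinate is an odd multiple of $u$, so it determines $u$. By (G3), each cube is used at most twelve times. Thus $\sum_vt_v\le12|\mathcal T|$.

*Counting.* Let $\mathcal R$ be the deterministic set of the initial cubes of all the covers, together with their dyadic ancestors of side at most $L$. Its cubes of side $r$ all meet the first box on the path with $u\le r$, so there are at most $33^3$ of them. By (G1), $|\mathcal R|\le C(j+1)$.

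Each member of $\mathcal T$ lies in $\mathcal R$ or is a child of a member of $\mathcal T$. A set of size $t$ with this property is determined by at most $|\mathcal R|+8t$ successive membership tests. There are therefore at most $2^{|\mathcal R|+8t}$ candidates.

*Independence.* We claim that each candidate contains a subset $I$ with pairwise disjoint shells such that

$$|\mathcal T|\le C_1(|I|+|\mathcal R|),\qquad C_1\ge1.\tag{16}$$

Examine the cubes from smallest to largest, and put a cube in $I$ if its shell is disjoint from those already chosen. Each $Q\in\mathcal T$, with corner $y$ and side $r$, then has a *witness* in $I$, with corner $y'$ and side $r'\le r$. The witness is $Q$ itself or shares a shell bond with $Q$. In both cases $|y'-y|_\infty\le6r$, and in the second case $|y'-y|_\infty\ge2r-3r'$.

Call $Q$ *deep* if it has a descendant in $\mathcal T$ of side at most $r/32$. We distinguish three classes.

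(i) *$r'>r/32$.* Each member of $I$ is the witness of a bounded number of such cubes. This class has size $O(|I|)$.

(ii) *$r'\le r/32$ and $Q$ is deep.* The witness of the small descendant has its corner within $r+6r/32$ of $y$, while $|y'-y|_\infty\ge2r-3r/32$. So the set $Y$ of corners of members of $I$ contains two points within $6r$ of $y$ that are more than $r/2$ apart.

We count such cubes as in well-separated pair decompositions [20]. For $\rho=2^k$, $k\in\mathbb Z$, choose nested sets $Y_{2\rho}\subset Y_\rho\subset Y$, where $Y_\rho$ is maximal with mutual distances at least $\rho$. The two points have distinct nearest points in $Y_{r/4}$, and these are less than $16r$ apart. One of them therefore lies in $Y_{r/4}\setminus Y_{16r}$, within $7r$ of $y$. A given point lies in this difference for at most six values of $r$. This class also has size $O(|I|)$.

(iii) *$r'\le r/32$ and $Q$ is not deep.* The ancestor of side $r$ of the witness has its corner within $7r$ of $y$. This ancestor lies in $\mathcal R$, or it is a deep member of $\mathcal T$ and so belongs to class (i) or (ii). This class has size $O(|I|+|\mathcal R|)$.

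This proves Eq. (16).

*Probability.* Disjoint shells have independent couplings. A candidate of size $t\ge2C_1|\mathcal R|$ is thus entirely bad with probability at most $\delta^{t/(2C_1)}$, and there are at most $2^{9t}$ such candidates. Choose $\delta$ so that $2^9\delta^{1/(2C_1)}\le e^{-1}$. Then $\mathbb P(|\mathcal T|\ge x)\le2e^{-x}$ for $x\ge2C_1|\mathcal R|$. A union bound over the at most $5^j$ paths, and over $j$, completes the proof. ∎

### E. Proof of Theorem 3

**Moments.** Set $\alpha_v=108e^{D_v}$ and take any $N_v\ge2048\alpha_v^3$. We show by induction that, for all frozen spins and all $\sigma$,

$$\mathbb E_{R(\cdot|\sigma)}[W/Z]\le2,\qquad\mathbb E_F[Z/W]\le3.\tag{17}$$

Both hold for enumerated cells. Assume them for the children, and drop the index $v$. Conditioning successively in Eq. (13), with Eq. (15), gives for one trial

$$\mathbb E_RX\le2^33^2e^D\le\alpha,\qquad\mathbb E_FX^{-1}\le3^32^2e^D=\alpha .$$

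By Eq. (4), we also have $\mathbb E_FX=1$ and $\mathbb E_FX^2\le\alpha$. The reverse average has mean at most $(\alpha+N-1)/N\le2$, which is the first bound.

For the second, Chernoff's method with $e^{-x}\le1-x+x^2/2$, $x\ge0$, gives

$$\mathbb P\Big(\sum_{k=2}^NX_k<N/2\Big)\le\exp\Big[-\frac{(N/2-1)^2}{2(N-1)\alpha}\Big]\le e^{-N/(32\alpha)}.$$

Outside this event $1/\bar X\le2$. On it we use $1/\bar X\le N/X_1$, where $X_1$ is independent of the event. With $e^{-x}\le2/x^2$,

$$\mathbb E_F[1/\bar X]\le2+N\alpha e^{-N/(32\alpha)}\le2+2048\alpha^3/N\le3 .$$

**Convergence.** Let $W$ and $W'$ be independent reverse weights of $\sigma$ and $\sigma'$. By Eq. (4), the transition probability from $\sigma$ to $\sigma'$ is at least

$$\mu(\sigma')\,\mathbb E\min\Big(\frac ZW,\frac Z{W'}\Big)\ge\mu(\sigma')\,\mathbb E\frac Z{W+W'}\ge\frac{\mu(\sigma')}4 .$$

The last step uses Jensen's inequality and Eq. (17). Each step therefore contracts the total variation distance by a factor of $3/4$.

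**Cost.** With the smallest allowed $N_v$, Section A gives $\ln T\le C\ln V+3\max\sum_vD_v$, where the maximum runs over paths. For $\theta=0$, Eq. (15) and the lemma bound this by $C\ln(V/\varepsilon)$.

The lemma also gives $D_v\le C\ell^\theta[j+\ln(2/\varepsilon)]$ at depth $j$. Using this bound in place of $D_v$ makes $N_v$ independent of the couplings. Summing with (G2) gives $\ln T\le CL^\theta\ln(2/\varepsilon)$ for $\theta>0$, and $\ln T\le C\ln^2(V/\varepsilon)$ for $\theta=0$.

**Heat-bath dynamics.** We use the standard two-block recursion, as in Ref. [14]. Let $\xi$ denote the spins on or to the left of the plane, and $\eta$ the spins at distance at least $4u$ to its right.

The argument for Eq. (14) applies with $h,h'$ describing two values of $\eta$. It gives $\mu(\xi,\eta')\mu(\xi',\eta)\le e^{D_v}\mu(\xi,\eta)\mu(\xi',\eta')$. Summing over $\xi',\eta'$ yields $\mu(\xi,\eta)\ge e^{-D_v}\mu(\xi)\mu(\eta)$.

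A function of $\xi$ and a function of $\eta$ thus have correlation at most $1-e^{-D_v}$. On functions of mean zero, the sum of the two conditional expectations then has norm at most $2-e^{-D_v}$. Equivalently,

$${\rm Var}f\le e^{D_v}\big[\mathbb E\,{\rm Var}(f|\xi)+\mathbb E\,{\rm Var}(f|\eta)\big].$$

The two conditional distributions are cells that satisfy the conditions of Section A, so the lemma applies to their binary tree. We use it with $\varepsilon/2$ for each of the two trees. Iterating down to cells of bounded size gives

$${\rm Var}f\le C\,2^n\max_{\rm paths}e^{\sum_vD_v}\sum_x\mathbb E\,{\rm Var}_xf ,$$

where $n$ is now the depth of the binary tree and ${\rm Var}_x$ is the variance conditional on all spins except $\sigma_x$. The prefactor bounds the relaxation time, and it obeys Eq. (10) by the estimates above. ∎

### F. The Nishimori line

**Ensembles.** The law of $K$ is gauge invariant. After a uniformly random gauge transformation, the couplings and an equilibrium configuration have the *planted* law. In it the spins are independent and uniform, and the variables $J_{xy}\sigma_x\sigma_y$ are independent of them and of each other, with mean $\tanh\beta$. Restriction and conditional resampling preserve this law, so every ensemble is planted, frozen spins included.

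**Comparison of marginals.** Let $\sigma$ be the configuration of the ensemble, and let $\tau$ be an independent sample of $\mu_B$. Given the couplings and frozen spins of $B$, the restriction of $\sigma$ to $B$ also has law $\mu_B$. Let $\eta$ denote its values on the two end layers of $B$.

Let $G_+$ be the event that no cluster of sites with $\sigma_x\ne\tau_x$ joins the plane to an end layer. On $G_+$, exchange $\sigma$ and $\tau$ on the clusters that meet the plane [21]. This preserves the joint weight, $\eta$, and $G_+$. Hence the probability, given $\eta$, that $G_+$ occurs and $\sigma$ equals $m$ on the plane is at most $\mu_B(m)$.

If $B$ has no frozen face, define $G_-$ in the same way with $-\tau$, and put $G=G_+\cup G_-$. Otherwise put $G=G_+$. The law of the plane given $\eta$ is the same under $\mu_B$ and $\mu_\Lambda$. Averaging over $\eta$ under $\mu_\Lambda$ gives

$$\mu_\Lambda(m)\le2\mu_B(m)+e(m),\qquad e(m)\ge0,\qquad\mathbb E\sum_me(m)=\mathbb P(G^c).$$

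When $w(m)>4$, this implies $\mu_\Lambda(m)\le2e(m)$. Thus $\mathbb P(K>\ln4)\le2\,\mathbb P(G^c)$.

**Peierls bound.** Complete $B$ and its frozen layers to a box, and count the added sites as agreeing. If $G$ fails, there is a disagreement cluster $\mathcal C$ of diameter at least $c\ell$.

Let $\mathcal A$ be the set of added sites. If there are none, let $\mathcal A$ be an agreeing path from the plane to an end layer, which exists because $G_-$ fails. In both cases $\mathcal A$ has at most two components, each of diameter at least $c\ell$.

Let $H$ be the union of the components of the complement of $\mathcal C$ that meet $\mathcal A$. Its bond boundary $\gamma$ consists of at most two minimal cutsets, and $\tau_x\tau_y=-\sigma_x\sigma_y$ on every bond of $\gamma$.

Each cutset has at least $c\ell$ bonds. Indeed, if both of its sides contain a full coordinate plane, these planes are parallel and every perpendicular line is cut, which suffices by (G4). Otherwise one side contains no full plane, and each of at least $c\ell$ parallel planes meeting that side contains a cut bond.

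Each cutset is also connected through plaquettes. A plaquette-connected component of it meets every plaquette, and hence every cycle, an even number of times, so it is itself a cut. Since a bond shares a plaquette with at most twelve others, there are at most $C\ell^6k(12e)^k$ possible sets $\gamma$ of size $k$.

Flipping $\tau$ outside $H$ changes no frozen spin. Given $\sigma$ and $J$, the probability that $\tau_x\tau_y=-\sigma_x\sigma_y$ throughout a fixed $\gamma$ is therefore at most

$$\min\big(1,e^{-2\beta\sum_\gamma J_{xy}\sigma_x\sigma_y}\big)\le e^{-\beta\sum_\gamma J_{xy}\sigma_x\sigma_y}.$$

The right side has mean $(\cosh\beta)^{-|\gamma|}$. Since $\cosh5>12e$, summing over $k\ge c\ell$ proves the first bound in Eq. (7).

For $\ell\ge C\ln(2/\varepsilon_j)$ we use this bound, and for smaller cells we use $K\le4\beta\ell^2$. Theorem 2 then applies with $k_j=C\ln^2(2/\varepsilon_j)$, which proves the second bound. ∎
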